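\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\field}{\Bbbk}
\newcommand{\ub}{\mathfrak u}
\newcommand{\Perm}{\mathfrak S}
\newcommand{\PP}{\mathbf P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\demo}{\noindent {\sc Proof.}\;}

\begin{document}
\title[Transvectants without division]{Eliminating the higher transvectants without division}
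\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\bigskip

\parbox{12.3cm}{\small
{\sc Abstract.}
Abdesselam and Chipalkatti have shown that all the transvectants $\ub_r=(A,B)_r$ of two binary forms of orders $m,n\ge 2$ are determined by $\ub_0$ and $\ub_1$, through formulae with powers of $\ub_0$ in their denominators. We prove that an expression of degree at least $m+n-2$ in the $\ub_r$ needs no denominator. This bound is sharp, and we find the least power of $\ub_0$ which suffices in each lower degree.

We also find all the relations between $\ub_0$ and $\ub_1$, which solves a problem of the same authors. The ideal of the incomplete Segre imbedding is generated by the maximal minors of two explicit matrices. Its regularity is $m+n-1$, and we calculate its Betti numbers. The degree bound and the equations extend to any number of forms. The proofs use Dunkl operators for the symmetric group.}

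\bigskip

\tableofcontents

\section{Introduction}
The transvectants of two binary forms are the components of their tensor product under the action of $SL_2$. The first two are the product and the Jacobian. The main theorem of~\cite{AC} says that the others are rational functions of these two. This paper determines to what extent `rational' may be replaced by `polynomial'.

We state the answer for two forms in \S\ref{section.two}. The general results are in \S\ref{section.results}, and earlier work is discussed in \S\ref{section.earlier}. Our references are~\cite{GY} for classical invariant theory, \cite{FH} for representation theory, and~\cite{E1,E2} for commutative algebra.

\subsection{}
The base field $\field$ has characteristic zero. None of our statements is affected by a field extension, so we take $\field$ to be algebraically closed. Let $S_m$ be the $SL_2$-module of binary forms of order $m$. For $A\in S_m$, $B\in S_n$ and $0\le r\le\min(m,n)$, write
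\[ (A,B)_r=\frac{(m-r)!\,(n-r)!}{m!\,n!}\sum_{i=0}^r(-1)^i\binom ri
\frac{\partial^rA}{\partial x_1^{r-i}\partial x_2^i}\,
\frac{\partial^rB}{\partial x_1^i\partial x_2^{r-i}}. \]
We will set $(x_1,x_2)=(x,1)$, and use a prime for $d/dx$. Thus $A=\sum a_ix^{m-i}$, $B=\sum b_ix^{n-i}$, and
\begin{equation} (A,B)_1=\frac1m\,A'B-\frac1n\,AB'. \label{jacobian} \end{equation}
The leading coefficient of a covariant is called its \emph{source}. The source of $(A,B)_r$ is
\begin{equation}
\sum_{i=0}^r(-1)^i\binom ri\,\frac{a_i}{\binom mi}\,\frac{b_{r-i}}{\binom n{r-i}}.
\label{source} \end{equation}
We write $[t^e]\,G$ for the coefficient of $t^e$ in a power series $G$.

\subsection{} \label{section.two}
Let $A,B$ be generic, and $\ub_r=(A,B)_r$. By~\cite[Theorem 1.2]{AC}, for $r\ge2$ there are rational numbers $c_{i,j}$ such that
\begin{equation}
\ub_0\,\ub_r=\sum_{0\le i\le j<r}c_{i,j}\,(\ub_i,\ub_j)_{r-i-j}.
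\label{ACtheorem} \end{equation}
An \emph{expression of degree $e$} in a list of forms is a linear combination of iterated transvectants, all of the same order, each built from $e$ members of the list (repetitions being allowed). An expression $\cE$ in the $\ub_r$ will be called \emph{polynomial in $\ub_0,\ub_1$} if it is equal to an expression in these two forms alone. According to~\cite[Proposition 3.3]{AC}, this is true of $\ub_0^N\cE$ for large $N$. The value of $N$ is bounded there by the regularity of a certain variety, which is left undetermined.

\begin{Example} \rm
Take $m=n=2$. The invariant $\ub_2$ is not polynomial in $\ub_0,\ub_1$. However, the identities
\[ \begin{gathered}
\ub_0\,\ub_2=\tfrac32\,\ub_1^2+3\,(\ub_0,\ub_0)_2,\qquad
\ub_1\,\ub_2=-3\,(\ub_0,\ub_1)_2,\\
\ub_2^2=\tfrac32\,(\ub_0,\ub_0)_4-\tfrac32\,(\ub_1,\ub_1)_2
\end{gathered} \]
from~\cite[Example 3.4]{AC} remove it from every quadratic expression, with no division. The next theorem shows that this always happens from some degree onwards. For $m=5,n=3$, that degree is $6$.
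\end{Example}

\begin{Theorem} \label{main.theorem} \sl
Assume $m\ge n\ge2$.
\begin{enumerate}
\item Every expression of degree $e\ge m+n-2$ in the $\ub_r$ is polynomial in $\ub_0,\ub_1$. This fails in each degree $1\le e\le m+n-3$.
\item Let $2\le e\le m+n-2$. The least $N$ such that $\ub_0^N\cE$ is polynomial in $\ub_0,\ub_1$ for all expressions $\cE$ of degree $e$ is $m+n-2-e$.
\item For $2\le r\le n$, the least $N$ such that $\ub_0^N\ub_r$ is polynomial in $\ub_0,\ub_1$ is $r-1$.
\end{enumerate}
\end{Theorem}

Part (3) is elementary, and is included to cover the case $e=1$.

\subsection{Several forms} \label{section.several}
It is no harder to treat $s\ge2$ generic forms $A_1,\dots,A_s$. Let their orders be $\mu=(m_1,\dots,m_s)$, where
\[ m_1\ge\dots\ge m_s\ge1,\qquad d=m_1+\dots+m_s\ge3. \]
Let $R_e$ be the space of polynomials in their coefficients which are homogeneous of degree $e$ in each $A_i$. Then $R=\bigoplus R_e$ is the coordinate ring of the Segre imbedding of $\PP^{m_1}\times\dots\times\PP^{m_s}$, and $\dim R_e=\prod_i\binom{m_i+e}{m_i}$.

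Let $P$ be a generic form of order $d$, with leading coefficient $p_0$. Let $V_1,\dots,V_{s-1}$ be generic forms of order $d-2$, and put $V_s=-(V_1+\dots+V_{s-1})$. Their coefficients generate a polynomial ring $Q$. Writing $\widehat A_i=\prod_{j\ne i}A_j$, define a graded morphism $\rho:Q\lra R$ by
\[ \rho(P)=A_1\cdots A_s,\qquad \rho(V_i)=\frac{m_i(d-m_i)}d\,(A_i,\widehat A_i)_1. \]
It is convenient to introduce $C_i=V_i+\frac{m_i}d\,P'$. By (\ref{jacobian}),
\[ C_1+\dots+C_s=P',\qquad \rho(C_i)=A_i'\,\widehat A_i, \]
which also shows that the definition of $\rho(V_s)$ is consistent with the others. Let
\[ T=\text{image of $\rho$},\qquad I=\ker\rho. \]

If $s=2$, then $T$ is generated by the coefficients of $\ub_0$ and $\ub_1$. In that case $R_e$ and $T_e$ are quotients of $(S_m\otimes S_n)^{\otimes e}$ and $(S_d\oplus S_{d-2})^{\otimes e}$ respectively. Complete reducibility and the Clebsch-Gordan decomposition therefore give the following dictionary. The expressions of degree $e$ in the $\ub_r$ are the covariants with coefficients in $R_e$. Such an expression is polynomial in $\ub_0,\ub_1$ exactly when its coefficients lie in $T_e$, or equivalently when its source does.

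\subsection{}
Consider the linear maps
\[ \cM_i:S_{m_i}\lra S_{d+m_i-2},\qquad F\longmapsto m_i\,(P,F)_1+V_i\,F=C_i\,F-P\,F'. \]
Each is given by a $(d+m_i-1)\times(m_i+1)$ matrix of linear forms in $Q$. Let $J^{(i)}$ be the ideal of its maximal minors, and $J=J^{(1)}+\dots+J^{(s)}$. After applying $\rho$, the form $A_i$ lies in the kernel of $\cM_i$. Hence $J\subseteq I$. For two forms, these maps become, up to scalars,
\begin{equation}
F\longmapsto(\ub_0,F)_1+\frac n{m+n}\,\ub_1F,\qquad
G\longmapsto(\ub_0,G)_1-\frac m{m+n}\,\ub_1G,
\label{two.maps} \end{equation}
where $F\in S_m$ and $G\in S_n$.

\subsection{Results} \label{section.results}
Define
\[ H_m(t)=\sum_{k=0}^m\binom{d-2+k}k\,t^k,\qquad H(t)=H_{m_1}(t)\cdots H_{m_s}(t). \]

\begin{Theorem} \label{theorem.general} \sl
In the notation of \S\ref{section.several}:
\begin{enumerate}
\item $T_e=R_e$ for all $e\ge d-2$.
\item If $m_1\le d-2$, then $T_e\ne R_e$ for all $1\le e\le d-3$.
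\item For $0\le e\le d-1$, we have $\dim T_e=[t^e]\,H(t)/(1-t)^2$.
\item $I=J$.
\end{enumerate}
\end{Theorem}

The only case omitted in (2) is $\mu=(d-1,1)$, where there are no higher transvectants and $T=R$.

For two forms, $I$ is the ideal of the image $Y$ of the incomplete Segre imbedding
\[ \PP S_m\times\PP S_n\lra\PP(S_{m+n}\oplus S_{m+n-2}),\qquad (A,B)\longmapsto[\ub_0,\ub_1] \]
of~\cite[Theorem 3.1]{AC}. Problem 1 of that paper asks for the equations of $Y$, and part (4) supplies them: they are the maximal minors of (\ref{two.maps}). We can go on to find all the higher syzygies.

\begin{Theorem} \label{theorem.resolution} \sl
Assume $s=2$ and $m\ge n\ge2$. Then $I$ has Castelnuovo-Mumford regularity $m+n-1$. For $i\ge0$, the $i$-th term of its minimal free resolution is
\[ \big(W_i^{(m)}\otimes Q(-m-1-i)\big)\oplus\big(W_i^{(n)}\otimes Q(-n-1-i)\big)\oplus Q(-d+1-i)^{\lambda_{i-1}}. \]
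Here $W_i^{(m)}=\wedge^{m+1+i}S_{d+m-2}\otimes\Sym^iS_m$, and similarly for $n$. The integers $\lambda_i$ are given by $\lambda_{-1}=0$ and
\[ \begin{gathered}
\sum_{i\ge0}(-1)^i\lambda_i\,t^{d+i}=(1-t)^{2d}\sum_{e\ge d}\chi_e\,t^e,\\
\chi_e=\binom{m+e}m\binom{n+e}n+\binom{2d-1+e}e-[t^e]\,\frac{H_m(t)+H_n(t)}{(1-t)^{d+1}}.
\end{gathered} \]
In particular, the maximal minors of (\ref{two.maps}) are minimal generators of $I$.
\end{Theorem}

In \S\ref{section.determinants} we construct a spanning set for $Q_e$ which is well adapted to Dunkl operators. In \S\ref{section.subring} these operators are used twice. Acting on the roots of the forms, they show that $T_{d-1}=R_{d-1}$. Acting on points at which the forms are evaluated, they bound $\dim(Q/J)_{d-1}$ from above. The bound turns out to be $\dim R_{d-1}$, and most of Theorem~\ref{theorem.general} follows from this coincidence. Sharpness is proved in \S\ref{section.sharp}, and the ideal is treated in \S\ref{section.segre}. The one proposition on Dunkl operators that we need is proved in \S\ref{section.dunkl}.

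\subsection{Earlier work} \label{section.earlier}
The ideal of $Y$ was found by machine for $m=n=2$ in~\cite[Example 3.4]{AC}. We know of no earlier determination of its generators, its regularity or the exponents $N$ for general $m,n$. A counterpart of (\ref{ACtheorem}) for the combinants of a pencil, again involving division, is proved in~\cite{AC.pencil}.

The closest recent result is due to Raicu, Sam, Weyman and Yang~\cite{RSWY}. It concerns a different incomplete imbedding, namely $G\mapsto G^a$ for $G\in S_b$. They show by cohomological methods that the image is $e$-normal for $e\ge b$, and that its ideal has a linear resolution and is generated by the maximal minors of $F\mapsto(P,F)_1$. This matrix appears in~\cite{AC.Hilbert}, and our $\cM_i$ differ from it by the term $V_iF$. We do not use their results.

Several of our tools are borrowed. Lemma~\ref{lemma.theta}(a) and its proof by residues are a variant of a determinant formula of Faribault and Schuricht~\cite[\S3]{FS}. The functions $\Omega_\phi$ in \S\ref{section.subring} are relatives of Sahi's kernel for nonsymmetric Jack polynomials~\cite{Sahi}. The polynomials $f_{a,n}$ in \S\ref{section.dunkl} are due to Dunkl~\cite{D2}. The idea of forming a complete intersection from them and exploiting its Gorenstein property comes from Chmutova and Etingof~\cite{CE}, and Lemma~\ref{lemma.zeros} is a logarithmic version of their argument. For these reasons \S\ref{section.dunkl} should be seen as an adaptation of known methods, although we give full proofs.

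\section{A family of determinants} \label{section.determinants}

\subsection{}
Let $K$ be a set of $k$ indices, and let $z_a,\omega_a$ $(a\in K)$ be indeterminates. Define
\[ \Delta_K=\det\big[z_a^{\,j}\big],\qquad
\theta_K(\omega)=\frac1{\Delta_K}\,\det\big[\,\omega_a\,z_a^{\,j}-j\,z_a^{\,j-1}\big], \]
with rows indexed by $a\in K$ and columns by $0\le j<k$. We put $\theta_\emptyset=1$. If $\omega(x)$ is a rational function, then $\theta_K(\omega)$ is understood with $\omega_a=\omega(z_a)$. Expanding by rows gives
\begin{equation}
\theta_K(\omega)=\Delta_K^{-1}\,\prod_{a\in K}\Big(\omega_a-\frac\partial{\partial z_a}\Big)\,\Delta_K,
\label{theta.operator} \end{equation}
where the $\omega_a$ are treated as constants. Thus $\theta_K$ has degree one in each $\omega_a$, and its term of highest degree is $\prod\omega_a$.

\begin{Lemma} \label{lemma.theta} \sl
{\rm (a)} If $A=\prod_{j\in L}(x-\xi_j)$, then
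\[ \theta_K(A'/A)=\sum_\phi\,\prod_{a\in K}\frac1{z_a-\xi_{\phi(a)}}, \]
the sum being over all injections $\phi:K\lra L$.

\noindent {\rm (b)} If $a\notin K$, then for arbitrary $\omega$,
\[ \theta_{K\cup\{a\}}=\omega_a\,\theta_K-\sum_{b\in K}\frac{\theta_K-\theta_{(K\setminus\{b\})\cup\{a\}}}{z_a-z_b}. \]
\end{Lemma}
\demo
Substitute $\Delta_K=\pm\Delta_{K\setminus\{a\}}\prod_{b\ne a}(z_b-z_a)$ into (\ref{theta.operator}). This shows that the coefficient of $\omega_a$ in $\theta_K(\omega)$ is $\theta_{K\setminus\{a\}}$ evaluated at the arguments $\omega_b-(z_b-z_a)^{-1}$. It follows that
\[ \theta_K\Big(\omega+\frac1{x-\xi}\Big)=\theta_K(\omega)+\sum_{a\in K}\frac{\theta_{K\setminus\{a\}}(\omega)}{z_a-\xi}. \]
Indeed, as functions of $\xi$, the two sides agree at infinity and have only simple poles at the $z_a$, with equal residues. Since $\theta_K(0)=0$ for $K\ne\emptyset$, part (a) follows by induction on $|L|$.

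It suffices to check (b) when the $z$'s are distinct elements of $\field$ and the $\omega$'s lie in $\field$. By Hermite interpolation, there is a polynomial $A$ such that $A'/A$ takes these values at these points. Multiply the sum in (a) by $\omega_a=\sum_j(z_a-\xi_j)^{-1}$. The terms with $j\notin\phi(K)$ add up to $\theta_{K\cup\{a\}}$. Those with $j=\phi(b)$ add up to the $b$-th fraction in (b), because
\[ \frac1{(z_a-\xi_j)(z_b-\xi_j)}=\frac1{z_a-z_b}\Big(\frac1{z_b-\xi_j}-\frac1{z_a-\xi_j}\Big). \]
This proves (b). \qed

\subsection{}
Given variables $z_1,\dots,z_N$, let $s_{ab}$ denote the interchange of $z_a$ and $z_b$. We will use the Dunkl operators
\begin{equation}
D_a=\frac\partial{\partial z_a}-\sum_{b\ne a}\frac{1-s_{ab}}{z_a-z_b},
\label{dunkl} \end{equation}
which preserve polynomials and commute with each other~\cite{D1}. Let $\cV_{N,p}$ be the space of polynomials of degree at most $p$ in each variable. For $K\subseteq\{1,\dots,N\}$, let $\cV_{N,p}^K$ be the subspace of those which have degree at most $p-1$ in $z_a$ for all $a\in K$. The following will be proved in \S\ref{section.dunkl}.

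\begin{Proposition} \label{prop.dunkl} \sl
{\rm (a)} If $p\ge N-1$, then every element of $\cV_{N,p}$ is obtained by applying a polynomial in $D_1,\dots,D_N$ to $(z_1\cdots z_N)^p$.

\noindent {\rm (b)} If $p\ge N$, then the space
\[ \cN_K=\{G\in\cV_{N,p}^K:\ D_aG=0\ \text{for all $a\notin K$}\} \]
is isomorphic to $(\field^p)^{\otimes|K|}$ as a representation of the symmetric group $\Perm_K$.
\end{Proposition}

\subsection{}
Let $w=(w_1,\dots,w_e)$ be a word in the letters $0,1,\dots,s$. Write $K_i(w)=\{a:w_a=i\}$ and $K(w)=\{a:w_a\ne0\}$, and define
\begin{equation}
\Phi_w=\prod_{a=1}^eP(z_a)\,\prod_{i=1}^s\theta_{K_i(w)}(C_i/P).
\label{Phi} \end{equation}
In other words, $\Phi_w$ is the product of the $P(z_a)$ for $w_a=0$ and of the quotients
\begin{equation}
\frac1{\Delta_{K_i(w)}}\,\det\big[\,C_i(z_a)\,z_a^{\,j}-j\,P(z_a)\,z_a^{\,j-1}\big]_{a\in K_i(w),\ 0\le j<|K_i(w)|}
\label{Theta} \end{equation}
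for $1\le i\le s$. The numerators are alternating, hence $\Phi_w$ is a polynomial in $z_1,\dots,z_e$ with coefficients in $Q_e$. Permuting the variables has the same effect as permuting the positions in $w$.

\begin{Lemma} \label{lemma.Phi} \sl
{\rm (a)} The coefficients of the $\Phi_w$ span $Q_e$.

\noindent {\rm (b)} If $|K_i(w)|>m_i$ for some $i\ge1$, then the coefficients of $\Phi_w$ lie in $J$.

\noindent {\rm (c)} Modulo $p_0$, the polynomial $\Phi_w$ has degree at most $d-1$ in each $z_a$, and at most $d-2$ if $a\in K(w)$.

\noindent {\rm (d)} If $w_a=0$, then $D_a\Phi_w=\sum_{i=1}^s\Phi_{w[a\to i]}$, where $w[a\to i]$ is obtained by changing $w_a$ to $i$.
\end{Lemma}
\demo
(a) Put $C_0=P$ and $\Psi_w=\prod_aC_{w_a}(z_a)$. The coefficients of the $\Psi_w$ span $Q_e$. By (\ref{theta.operator}), $\Phi_w-\Psi_w$ is a $\field(z)$-linear combination of the $\Psi_{w'}$ with $|K(w')|<|K(w)|$. By induction, a linear functional on $Q_e$ which kills all the $\Phi_w$ kills all the $\Psi_w$, and so it is zero.

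(b) The first $m_i+1$ columns in (\ref{Theta}) form the product of a matrix of powers of the $z_a$ with the matrix of $\cM_i$. By the Laplace and Cauchy-Binet formulae, the determinant vanishes in $(Q/J)[z]$. The Vandermonde determinant is a nonzerodivisor in this ring.

(c) Modulo $p_0$, we have $\deg P\le d-1$ and $\deg C_i\le d-2$. If $k=|K_i(w)|$, then the determinant in (\ref{Theta}) has degree at most $d+k-3$ in $z_a$, and the denominator has degree $k-1$.

(d) Use (\ref{Phi}). The derivative $\partial/\partial z_a$ multiplies $\Phi_w$ by $P'(z_a)/P(z_a)=\sum_iC_i(z_a)/P(z_a)$. The interchange $s_{ab}$ fixes $\Phi_w$ if $w_b=0$, and it affects only the factor $\theta_{K_i(w)}$ if $w_b=i$. Now collect the terms belonging to each $i$, and apply Lemma~\ref{lemma.theta}(b). \qed

\section{The subring $T$} \label{section.subring}
This section proves parts (1) and (3) of Theorem~\ref{theorem.general}, as well as part (4) in degrees below $d$.

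\subsection{} \label{section.roots}
Divide $\{1,\dots,d\}$ into blocks $L_1,\dots,L_s$ of sizes $m_1,\dots,m_s$, and let $\Perm_\mu\subseteq\Perm_d$ be the subgroup preserving each block. We form the space $\cV_{d,e}$ in variables $\xi_1,\dots,\xi_d$. By the fundamental theorem on symmetric functions, the substitution $A_i=\prod_{j\in L_i}(x-\xi_j)$ identifies
\[ R_e=(\cV_{d,e})^{\Perm_\mu}. \]
For a subset $K\subseteq\{1,\dots,e\}$ and an injection $\phi:K\lra\{1,\dots,d\}$, let
\[ \Omega_\phi=\prod_{a=1}^e\prod_{j=1}^d(z_a-\xi_j)\Big/\prod_{a\in K}(z_a-\xi_{\phi(a)}). \]
Let $\cU_e\subseteq\cV_{d,e}$ be the span of the coefficients of all the $\Omega_\phi$, regarded as polynomials in the $z_a$. This is a representation of $\Perm_d$ which does not depend on $\mu$.

By Lemma~\ref{lemma.theta}(a), $\rho(\Phi_w)$ is the sum of the $\Omega_\phi$ over all injections $\phi$ with domain $K(w)$ which carry each $K_i(w)$ into $L_i$. These sets of injections, when nonempty, are precisely the $\Perm_\mu$-orbits. Hence Lemma~\ref{lemma.Phi}(a) gives
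\begin{equation} T_e=(\cU_e)^{\Perm_\mu}. \label{T.invariants} \end{equation}

\begin{Proposition} \label{prop.surjective} \sl
The space $\cU_e$ is stable under the Dunkl operators in $\xi_1,\dots,\xi_d$. Consequently, $T_e=R_e$ for $e\ge d-1$.
\end{Proposition}
\demo
We use a superscript to show the set of variables on which an operator acts. By symmetry, it is enough to consider $\Omega=\Omega_\phi$ where $K=\{1,\dots,k\}$ and $\phi(a)=a$. Write
\[ \delta^\xi_{jl}=\frac{(1-s^\xi_{jl})\,\Omega}{(\xi_j-\xi_l)\,\Omega},\qquad
\delta^z_{ab}=\frac{(1-s^z_{ab})\,\Omega}{(z_a-z_b)\,\Omega}. \]
If $j>k$, then $\delta^\xi_{jl}$ equals $-(z_l-\xi_j)^{-1}$ for $l\le k$, and it vanishes for $l>k$. Therefore
\[ D_j^\xi\,\Omega=-\sum_{k<b\le e}\frac\Omega{z_b-\xi_j}, \]
and each summand is another $\Omega_{\phi'}$.

If $j\le k$, then we may take $j=1$. We have
\[ \frac1\Omega\Big(\frac\partial{\partial\xi_1}+\frac\partial{\partial z_1}\Big)\Omega
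=\sum_{l=2}^d\frac1{z_1-\xi_l}-\sum_{b=2}^e\frac1{z_b-\xi_1}. \]
For $l,b>k$, we have $\delta^\xi_{1l}=(z_1-\xi_l)^{-1}$ and $\delta^z_{1b}=-(z_b-\xi_1)^{-1}$. For $2\le l\le k$,
\[ 1-\frac{s^\xi_{1l}\,\Omega}\Omega=1-\frac{s^z_{1l}\,\Omega}\Omega
=-\frac{(z_1-z_l)(\xi_1-\xi_l)}{(z_1-\xi_l)(z_l-\xi_1)}, \]
so that $\delta^\xi_{1l}+\delta^z_{1l}=(z_1-\xi_l)^{-1}-(z_l-\xi_1)^{-1}$. Altogether, $D_1^\xi\,\Omega=-D_1^z\,\Omega$. The coefficients of the right hand side are linear combinations of those of $\Omega$, and this proves the first assertion.

Taking $K=\emptyset$ and the constant term in $z$, we see that $(\xi_1\cdots\xi_d)^e\in\cU_e$. If $e\ge d-1$, then $\cU_e=\cV_{d,e}$ by Proposition~\ref{prop.dunkl}(a). Now use (\ref{T.invariants}). \qed

\subsection{}
Write $H(t)=\sum_{k=0}^d\eta_k\,t^k$, and $\overline Q=Q/(J+(p_0))$.

\begin{Proposition} \label{prop.bound} \sl
For $0\le e\le d-1$, we have $\dim\overline Q_e\le\eta_0+\dots+\eta_e$.
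\end{Proposition}
\demo
Assume $e\ge1$. A linear functional $\ell$ on $\overline Q_e$ may be applied to the coefficients of $\Phi_w$. By Lemma~\ref{lemma.Phi}(c), the result $\ell(\Phi_w)$ lies in $\cV_{e,d-1}^{K(w)}$. Let $\cF_k$ be the space of $\ell$ such that $\ell(\Phi_w)=0$ whenever $|K(w)|>k$. Then $\cF_e$ contains all functionals, and $\cF_{-1}=0$ by Lemma~\ref{lemma.Phi}(a). It is enough to show that $\dim\cF_k/\cF_{k-1}\le\eta_k$.

Let $\ell\in\cF_k$ and $|K(w)|=k$, and write $k_i=|K_i(w)|$. By Lemma~\ref{lemma.Phi}(d), the polynomial $\ell(\Phi_w)$ belongs to $\cN_{K(w)}$. It is moreover symmetric in the variables of each set $K_i(w)$. By Proposition~\ref{prop.dunkl}(b) with $N=e$ and $p=d-1$, such polynomials form a space of dimension
\[ \prod_{i=1}^s\dim\Sym^{k_i}(\field^{d-1})=\prod_{i=1}^s\binom{d-2+k_i}{k_i}. \]
The class of $\ell$ modulo $\cF_{k-1}$ is determined by the $\ell(\Phi_w)$, with one word $w$ chosen for each $(k_1,\dots,k_s)$ of sum $k$. By Lemma~\ref{lemma.Phi}(b), only the sequences with all $k_i\le m_i$ contribute. The sum of the corresponding dimensions is $\eta_k$. \qed

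\subsection{}
Let $\gamma_e=[t^e]\,H(t)/(1-t)^2=\sum_{k\le e}(e+1-k)\,\eta_k$.

\begin{Lemma} \label{lemma.count} \sl
We have $\gamma_e=\dim R_e$ for $e=d-2$ and $e=d-1$.
\end{Lemma}
\demo
Summing binomial coefficients gives
\[ H_m(1)=\binom{d-1+m}m,\qquad H_m'(1)=(d-1)\binom{d-1+m}{m-1}=\frac{(d-1)\,m}d\,H_m(1). \]
Since $\sum m_i=d$, it follows that $H'(1)=(d-1)\,H(1)$. Hence
\[ \begin{aligned}
\gamma_{d-1}&=d\,H(1)-H'(1)=H(1)=\prod_i\binom{d-1+m_i}{m_i},\\
\gamma_{d-2}&=(d-1)\,H(1)-H'(1)+\eta_d=\eta_d=\prod_i\binom{d-2+m_i}{m_i},
\end{aligned} \]
as required. \qed

\begin{Proposition} \label{prop.low} \sl
For $e\le d-1$, we have $I_e=J_e$ and $\dim T_e=\gamma_e$.
\end{Proposition}
\demo
Let $\Gamma=Q/J$. For $0\le e\le d-1$, Proposition~\ref{prop.bound} gives
\begin{equation}
\dim\Gamma_e-\dim\Gamma_{e-1}\le\dim\Gamma_e-\dim p_0\Gamma_{e-1}=\dim\overline Q_e\le\gamma_e-\gamma_{e-1}.
\label{inequalities} \end{equation}
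By summing, $\dim\Gamma_{d-1}\le\gamma_{d-1}=\dim R_{d-1}$. On the other hand, $\Gamma_{d-1}$ surjects onto $R_{d-1}$ by Proposition~\ref{prop.surjective}. Thus $I_{d-1}=J_{d-1}$, and equality holds throughout (\ref{inequalities}). This means that $\dim\Gamma_e=\gamma_e$, and that $p_0:\Gamma_{e-1}\lra\Gamma_e$ is injective, for all $e\le d-1$. If $f\in I_e$, then $p_0^{d-1-e}f\in J$, and therefore $f\in J$. \qed

\medskip

This proves part (3) of Theorem~\ref{theorem.general}. Together with Lemma~\ref{lemma.count} it gives $T_{d-2}=R_{d-2}$, and then Proposition~\ref{prop.surjective} completes part (1).

\section{The powers of $\ub_0$} \label{section.sharp}
We now prove Theorem~\ref{main.theorem} and part (2) of Theorem~\ref{theorem.general}.

\subsection{}
First let $s=2$ and $m\ge n\ge2$. Define a morphism $\tau:R\lra\field[t]/(t^{m+1})$ by the substitution
\[ A=\sum_{i=0}^m(-t)^ix^{m-i},\qquad B=x^{n-2}(x+t)^2. \]
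Then $(x+t)\,A=x^{m+1}$, and so
\[ AB=x^{d-1}(x+t),\qquad AB'=(n-2)\,x^{d-2}(x+t)+2\,x^{d-1}. \]
Their coefficients span $T_1$, and are of degree at most one in $t$. Hence
\begin{equation}
\tau(T_e)\subseteq\operatorname{span}\{1,t,\dots,t^e\}.
\label{test} \end{equation}
By (\ref{source}), the source of $\ub_0^N\ub_r$ is sent to
\[ t^r\sum_{i=0}^r\binom ri\binom2{r-i}\Big/\binom mi\binom n{r-i}, \]
and the sum is positive. If $\ub_0^N\ub_r$ is polynomial in $\ub_0,\ub_1$, then (\ref{test}) forces $N+1\ge r$.

For the converse, set $a_0=b_0=1$, and give $a_i,b_i$ the weight $i$. Let $p_i$ be the coefficient of $x^{d-i}$ in $AB$, and $c_i$ that of $x^{d-1-i}$ in $A'B$. Up to products of variables of lower weight, $p_i=a_i+b_i$ and $m\,p_i-c_i=i\,a_i$. By induction, $a_i$ and $b_i$ are isobaric polynomials of weight $i$ in the $p_j,c_j$ with $j\ge1$. The source of $\ub_r$ has weight $r$, so it is a polynomial of degree at most $r$ in the $p_j,c_j$. On homogenising, we find that the source of $\ub_0^{r-1}\ub_r$ lies in $T_r$. This proves Theorem~\ref{main.theorem}(3).

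\subsection{}
For the remaining lower bounds we use the symmetric group to reduce to $\nu=(d-2,2)$. Assume $m_1\le d-2$. The permutation representation on $\Perm_d/\Perm_\nu$ has the constituents $(d)$, $(d-1,1)$ and $(d-2,2)$, all of which dominate $\mu$. By Young's rule and Frobenius reciprocity (see~\cite[\S4.3]{FH}), we have the following principle.
\begin{quote}
$(*)$ \ A representation of $\Perm_d$ with a nonzero $\Perm_\nu$-invariant also has a nonzero $\Perm_\mu$-invariant.
\end{quote}

Let $1\le e\le d-3$. For the orders $(m,n)=\nu$, the element $a_0^{e-1}a_m\,b_0^e\in R_e$ is sent by $\tau$ to $\pm t^{d-2}$, so it is not in $T_e$. By (\ref{T.invariants}), the quotient $\cV_{d,e}/\cU_e$ has a nonzero $\Perm_\nu$-invariant. Now $(*)$ shows that $R_e/T_e\ne0$ for the orders $\mu$. This proves Theorem~\ref{theorem.general}(2), and with it Theorem~\ref{main.theorem}(1).

\subsection{}
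The exponent $N=d-2-e$ in Theorem~\ref{main.theorem}(2) is sufficient by part (1). It remains to show that it cannot be lowered when $2\le e\le d-3$.

Let $\cZ\subseteq\cV_{d,2}$ be the subspace of polynomials unchanged by a simultaneous translation of the $\xi_j$. Under the identification of \S\ref{section.roots}, the homogeneous elements of $\cZ^{\Perm_\mu}$ are the sources of the covariants with coefficients in $R_2$. Multiplication by the source of $\ub_0$ becomes the inclusion $\cV_{d,k}\subseteq\cV_{d,k+1}$.

For the orders $(m,n)=\nu$, consider the covariant $B\,(A,AB)_m$. By (\ref{source}), $\tau$ sends its source to $(1+\frac1d)\,t^{d-2}$. It follows from (\ref{test}) that the image of $\cZ$ in $\cV_{d,d-3}/\cU_{d-3}$ has a nonzero $\Perm_\nu$-invariant. By $(*)$ it has a nonzero $\Perm_\mu$-invariant, which lifts to $\cZ^{\Perm_\mu}$. Some homogeneous component of the lift lies outside $\cU_{d-3}$.

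Thus, for any orders $m,n\ge2$ with $d\ge5$, there is a quadratic expression $\cE_2$ such that $\ub_0^{d-5}\cE_2$ is not polynomial in $\ub_0,\ub_1$. The expression $\cE=\ub_0^{e-2}\cE_2$ has degree $e$ and requires $N\ge d-2-e$. The proof of Theorem~\ref{main.theorem} is complete. \qed

\section{Equations of the incomplete Segre imbedding} \label{section.segre}

\subsection{}
We return to an arbitrary number of forms. By Theorem~\ref{theorem.general}(1), the $Q$-module $M=R/T$ has finite length and vanishes in degrees $\ge d-2$. In particular, $R$ is a finite $Q$-module. Let $\mathfrak m$ be the irrelevant ideal of $Q$. By the K\"unneth formula, the only nonzero local cohomology module of $R$ is
\[ H^{d+1}_{\mathfrak m}(R)=\bigoplus_{e\le-m_1-1}\ \bigotimes_iH^{m_i}(\PP^{m_i},\cO(e)). \]
Hence $R$ is Cohen-Macaulay, and $\reg R=d-m_1$ (see~\cite[Ch.~4]{E2}).

In view of Proposition~\ref{prop.low}, the equality $I=J$ will follow if $I$ has no minimal generators in degrees $j\ge d$. Consider the exact sequence
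\[ \Tor_2^Q(M,\field)_j\lra\Tor_1^Q(T,\field)_j\lra\Tor_1^Q(R,\field)_j. \]
The first term is a subquotient of $\wedge^2Q_1\otimes M_{j-2}=0$. If $m_1\ge2$, then the last term vanishes because $\reg R\le d-2$.

If all $m_i=1$, then $R$ has canonical module $R(-2)$, and codimension $c=(d-1)^2\ge4$ over $Q$. Its resolution is therefore self-dual, and
\[ \Tor_1^Q(R,\field)_j^*\simeq\Tor_{c-1}^Q(R,\field)_{c+d-1-j}. \]
The right hand side is clearly zero for $j>d$. For $j=d$, it is the kernel of the Koszul map $\wedge^{c-1}Q_1\lra\wedge^{c-2}Q_1\otimes R_1$. This map is injective, since $I_1=J_1=0$. Thus $I=J$ in all cases, and Theorem~\ref{theorem.general} is proved. \qed

\medskip

The nonzero local cohomology modules of $T$ are $H^1_{\mathfrak m}(T)=M$ and $H^{d+1}_{\mathfrak m}(T)=H^{d+1}_{\mathfrak m}(R)$. If $2\le m_1\le d-2$, then the top degree of $M$ is $d-3$, and we deduce that
\begin{equation} \reg I=\reg T+1=d-1. \label{regularity} \end{equation}

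\subsection{The proof of Theorem~\ref{theorem.resolution}}
Let $s=2$, so that $Q$ has $2d$ variables. On setting $P=0$, the map $\cM_1$ becomes multiplication by $V_1$, which is injective unless $V_1=0$. Hence $J^{(1)}$ has codimension $d-1$, the largest possible for a matrix of this size, and the same holds after setting $P=0$. In both cases the Eagon-Northcott complex is a minimal resolution (see~\cite[\S A2.6]{E1}). For $J^{(1)}$ it has the terms $W_i^{(m)}\otimes Q(-m-1-i)$.

In particular, $Q/J^{(1)}$ is Cohen-Macaulay, and the $d+1$ coefficients of $P$ form a regular sequence on it. Modulo this sequence, the minors are $\binom{d+m-1}{m+1}$ independent forms of degree $m+1$ in $d-1$ variables, so they span all such forms. The Hilbert series of $Q/J^{(1)}$ is therefore $H_m/(1-t)^{d+1}$. The same statements hold for $J^{(2)}$, with $n$ in place of $m$.

Let $\mathfrak b=J^{(1)}\cap J^{(2)}$. Since $I=J$, there is an exact sequence
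\begin{equation}
0\lra\mathfrak b\lra J^{(1)}\oplus J^{(2)}\lra I\lra0.
\label{MV} \end{equation}
Writing $H_\infty=(1-t)^{-(d-1)}$, it gives
\[ \dim\mathfrak b_e=\dim T_e-[t^e]\,\frac{H_m+H_n-H_\infty}{(1-t)^{d+1}}. \]
For $e\ge d$ this is $\chi_e$. The product $(H_\infty-H_m)(H_\infty-H_n)$ is divisible by $t^{d+2}$, that is to say,
\[ \frac{H_m+H_n-H_\infty}{(1-t)^{d+1}}\equiv\frac{H_mH_n}{(1-t)^2}\pmod{t^{d+2}}. \]
By Theorem~\ref{theorem.general}(3), we get $\mathfrak b_e=0$ for $e\le d-1$. On the other hand, (\ref{regularity}) and (\ref{MV}) imply that $\reg\mathfrak b\le d$. So $\mathfrak b$ has a linear resolution with terms $Q(-d-i)^{\lambda_i}$, and the $\lambda_i$ can be read off from its Hilbert series.

The mapping cone associated to (\ref{MV}) resolves $I$. The comparison maps have entries of degrees $n-1$ and $m-1$, which are positive. Hence this resolution is minimal. \qed

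\begin{Example} \rm
For $m=n=2$, the space of generators is
\[ (\wedge^3S_4)^{\oplus2}\simeq(S_6\oplus S_2)^{\oplus2}. \]
These are the $20$ cubics found by machine in~\cite[Example 3.4]{AC}. The resolution is linear, with Betti numbers $20,55,71,56,28,8,1$.

For $m=3,n=2$, the Betti table of $I$ is as follows. The entry in row $j$ and column $i$ is $\dim\Tor_i^Q(I,\field)_{i+j}$.
\[ \begin{array}{c|ccccccccc}
 &0&1&2&3&4&5&6&7&8\\ \hline
3&20&45&36&10\\
4&35&210&553&840&810&510&205&48&5
\end{array} \]
\end{Example}

\noindent {\bf Problem.} Determine the Betti numbers of $I$ for three or more forms.

\section{Dunkl operators} \label{section.dunkl}
It remains to prove Proposition~\ref{prop.dunkl}. Throughout, $X=z_1\cdots z_N$, and $y_1,\dots,y_N$ are new variables. If $f\in\field[y]$, then $f(D)$ is the result of substituting $D_a$ for $y_a$.

\subsection{}
Introduce an indeterminate $\kappa$, and let
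\[ D_a^{(\kappa)}=\frac\partial{\partial z_a}-\kappa\sum_{b\ne a}\frac{1-s_{ab}}{z_a-z_b}. \]
These operators commute~\cite{D1}, they act on Laurent polynomials, and $D_a=D_a^{(1)}$. Define
\[ E(t)=\prod_{b=1}^N(1-t\,y_b),\qquad F_a=\frac{E(t)^\kappa}{1-t\,y_a}=\sum_{n\ge0}f_{a,n}(y)\,t^n. \]
From $(1-t\,y_a)F_a=E^\kappa$ and $\partial_tE^\kappa=-\kappa\sum_by_bF_b$, we get
\begin{equation}
f_{a,n+1}=y_af_{a,n}-\frac\kappa{n+1}\sum_by_bf_{b,n}.
\label{recursion} \end{equation}

\begin{Lemma} \label{lemma.annihilate} \sl
For every integer $p\ge0$, we have $(y_af_{a,p})(D^{(\kappa)})\,X^p=0$.
\end{Lemma}
\demo
For a polynomial or series $f$ in the $y_b$, let $\widetilde f$ be obtained by substituting $y_b=1/z_b$. With this substitution understood,
\[ \frac{\partial F_a}{\partial z_a}=-y_aF_a\,\frac{(1-\kappa)\,t\,y_a}{1-t\,y_a},\qquad
\frac{F_a-F_b}{z_a-z_b}=-y_aF_a\,\frac{t\,y_b}{1-t\,y_b}. \]
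Hence $D_a^{(\kappa)}\widetilde F_a=-z_a^{-1}\,t\,\partial_t\widetilde F_a$. Since $X$ is symmetric, it follows that
\begin{equation}
D_a^{(\kappa)}\big(X^p\,\widetilde f_{a,n}\big)=(p-n)\,X^p\,z_a^{-1}\,\widetilde f_{a,n}.
\label{step} \end{equation}
By induction on $n$, using (\ref{recursion}) and (\ref{step}),
\[ f_{a,n}(D^{(\kappa)})\,X^p=p\,(p-1)\cdots(p-n+1)\,X^p\,\widetilde f_{a,n}. \]
Take $n=p$ and apply (\ref{step}) once more. \qed

\subsection{}
From now on assume $p\ge N$. When $\kappa=1$, the series $F_a$ is a polynomial of degree $N-1$ in $t$, so $f_{a,p}$ is divisible by $\kappa-1$. The value of the quotient at $\kappa=1$ is
\[ g_a=[t^p]\ \frac{E\,\log E}{1-t\,y_a}, \]
a form of degree $p$. Dividing the identity of Lemma~\ref{lemma.annihilate} by $\kappa-1$ and then setting $\kappa=1$, we obtain
\begin{equation} (y_a\,g_a)(D)\,X^p=0. \label{annihilate} \end{equation}

\begin{Lemma} \label{lemma.zeros} \sl
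The only common zero of $y_1g_1,\dots,y_Ng_N$ is the origin.
\end{Lemma}
\demo
Suppose that there is another, and let $c_1,\dots,c_q$ be the distinct nonzero values among its coordinates. Write
\[ E_0=\prod_{i=1}^q(1-t\,c_i),\qquad E=E_0E_1,\qquad G=E_1\log E=\sum G_n\,t^n. \]
By hypothesis, $[t^p]\,G\,E_0/(1-t\,c_i)=0$ for each $i$. The $E_0/(1-t\,c_i)$ form a basis for the polynomials of degree less than $q$, hence
\[ G_p=G_{p-1}=\dots=G_{p-q+1}=0. \]
Now $G$ satisfies the differential equation
\[ E_0\,\frac{dG}{dt}-\Big(\frac{E_0}{E_1}\,\frac{dE_1}{dt}\Big)\,G=\frac{dE}{dt}. \]
The factor in parentheses is a polynomial of degree less than $q$, and the right hand side has degree less than $N\le p$. For $n\ge p$, the coefficient of $t^n$ therefore expresses $(n+1)\,G_{n+1}$ as a linear combination of $G_n,\dots,G_{n-q+1}$. It follows that $G$ is a polynomial, and so $\log E$ is a rational function. This is impossible, since its derivative has a simple pole at $1/c_1$. \qed

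\subsection{The proof of Proposition~\ref{prop.dunkl}}
For $K\subseteq\{1,\dots,N\}$, let $y_K=\prod_{a\in K}y_a$ and
\[ \cB_K=\field[y]\big/\big(\,g_a\ (a\in K),\ \ y_ag_a\ (a\notin K)\,\big). \]
By Lemma~\ref{lemma.zeros}, this is an Artinian complete intersection, and hence a Gorenstein ring (see~\cite[Ch.~21]{E1}). Its dimension as a vector space is
\[ p^{|K|}(p+1)^{N-|K|}=\dim\cV_{N,p}^K. \]
If a monomial lies in $\cV_{N,p}$, then its divided difference in $z_a,z_b$ has degree at most $p-1$ in both of these variables. Thus $D_a$ maps $\cV_{N,p}^K$ into $\cV_{N,p}^{K\cup\{a\}}$. Together with (\ref{annihilate}), this shows that there are well-defined maps
\[ \psi_K:\cB_K\lra\cV_{N,p}^K,\qquad f\longmapsto(y_Kf)(D)\,X^p. \]
They are $\Perm_K$-equivariant, and carry multiplication by $y_a$ to the operator $D_a$. We claim that they are bijective.

The kernel of $\psi_\emptyset$ is an ideal. If it were nonzero, it would contain the socle of $\cB_\emptyset$, which is the whole component of degree $Np$. But $\sum D_a=\sum\partial/\partial z_a$, and so
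\[ \psi_\emptyset\big((y_1+\dots+y_N)^{Np}\big)=(Np)!\ne0. \]
Thus $\psi_\emptyset$ is injective. For $a\notin K$, multiplication by $y_a$ is an injection $\cB_{K\cup\{a\}}\lra\cB_K$, because $y_a$ is a nonzerodivisor modulo the $N-1$ defining equations common to the two rings. Hence every $\psi_K$ is injective, and the claim follows by comparing dimensions.

Take $K=\{1,\dots,N\}$. Then $\cV_{N,p}^K=\cV_{N,p-1}$ is generated under the $D_a$ by $D_1\cdots D_NX^p$. This element has total degree $N(p-1)$, so it is a multiple of $X^{p-1}$. Since $p\ge N$ was arbitrary, part (a) follows.

For part (b), let $\mathfrak a\subseteq\cB_K$ be the ideal generated by the $y_a$ with $a\notin K$. Then $\psi_K$ identifies the annihilator of $\mathfrak a$ with $\cN_K$. It identifies the one-dimensional socle of $\cB_K$ with the constants, on which $\Perm_K$ acts trivially. By Gorenstein duality, $\cN_K$ is therefore the dual of $\cB_K/\mathfrak a$ as a representation of $\Perm_K$.

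The ring $\cB_K/\mathfrak a$ is an Artinian quotient of $\field[y_a:a\in K]$ by $|K|$ forms of degree $p$, which are permuted by $\Perm_K$ in the same way as the variables. Its Koszul resolution shows that it has the same character as
\[ \field[y_a:a\in K]/(y_a^{\,p}:a\in K)\simeq(\field^p)^{\otimes|K|}. \]
This is a permutation representation, hence self-dual, and the proposition is proved. \qed

\end{document}
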